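\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Qu}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathscr H}
\newcommand{\df}{\mathsf f}
\newcommand{\Prob}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Duffin--Schaeffer conjecture for quaternions and octonions}
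\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Duffin--Schaeffer conjecture is proved for the Hurwitz quaternions and the integral octonions, with an arbitrary function of the denominator and with a power-saving asymptotic formula for the number of solutions. Its Hausdorff measure form, Catlin's conjecture for quaternions and the theorems of Khintchine and Jarn\'{\i}k for octonions are deduced.
\end{abstract}

\maketitle

\section{Introduction}

How often a real number $\xi$ satisfies
\[
|\xi-p/q|<\Psi(q)
\]
depends on which denominators are allowed and on the accuracy asked of each. If $\Psi$ decreases, Khintchine's theorem gives the answer for almost all $\xi$. If $\Psi$ is arbitrary, the denominators can be chosen to have large common factors, and the question becomes an arithmetical one. The answer was conjectured by Duffin and Schaeffer~\cite{DS} in 1941 and proved by Koukoulopoulos and Maynard~\cite{KM} nearly eighty years later.

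The metrical theory for the quaternions $\Qu$ was begun by Dodson and Everitt~\cite{DE}, who obtained the analogues of the theorems of Khintchine and Jarn\'{\i}k for a decreasing function of $|q|$. They left aside three matters: the Duffin--Schaeffer conjecture, the counting of solutions, and the octonions $\Oc$. They also pointed out that in the first of these $\Psi$ ought to be a function of the Hurwitz integer $q$ itself. In this paper the conjecture is proved in that form, for both $\Qu$ and $\Oc$ (Theorem~\ref{thm:DS}), and the reduced solutions are counted (Theorem~\ref{thm:count}). No condition at all is placed on $\Psi$.

The main task is to show that, in any set of denominators, few pairs have a small common multiple. For rational integers this is a property of the greatest common divisor and can be examined one prime at a time. For octonions the multiples of $q$ do not form an ideal, a divisor of a divisor need not be a divisor, and the lattice of common multiples can be very skew. The method of Koukoulopoulos and Maynard, applied to norms and contents, then leaves unbounded logarithmic factors. Our main new idea is to remove them by means of the inner product. If $q$ and $r$ have a small common multiple, then $\ip qr$ is divisible by most of the common factor of their norms. In a set with many such pairs, this imposes linear congruences which factorisations seldom satisfy.

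Earlier work is recalled in \S\ref{sec:real}. The arithmetic is set out in \S\ref{sec:arith}, reduced fractions are defined in \S\ref{sec:approx} and the results are stated in \S\ref{sec:results}. The estimate for common multiples occupies \S\ref{sec:multiples}. The easy convergence case is dealt with in \S\ref{sec:conv} and the divergence case in \S\ref{sec:div}. The two algebras are treated together throughout.

\section{Real and complex metrical Diophantine approximation}\label{sec:real}

\subsection{Real numbers}
The theorem of Koukoulopoulos and Maynard says that, for any $\Psi\colon\N\to[0,\infty)$, the set of $\xi$ with infinitely many reduced solutions of $|\xi-p/q|<\Psi(q)$ is null or full according as $\sum\varphi(q)\Psi(q)$ converges or diverges. It implies Catlin's conjecture~\cite{Catlin}, the corresponding criterion for unreduced fractions. An asymptotic formula was found by Aistleitner, Borda and Hauke~\cite{ABH} and given an almost sharp error term by Koukoulopoulos, Maynard and Yang~\cite{KMY}. The combinatorial part of the proof was recast by Green and Walker~\cite{GW} and by Hauke-Treuer, Vazquez and Walker~\cite{HVW}, and \S\ref{sub:structure} below is modelled on their version.

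\subsection{Higher dimensions and complex numbers}
For simultaneous approximation in $\R^n$, $n\ge2$, monotonicity can simply be dropped from Khintchine's theorem (Gallagher~\cite{Gal}), and the conjecture was settled much earlier by Pollington and Vaughan~\cite{PV}. Division algebras behave like the line instead (see \S\ref{sub:example}). The partial results of Duffin and Schaeffer and of Vaaler, which carry extra hypotheses on $\Psi$, were extended to imaginary quadratic fields by Nakada and Wagner~\cite{NW} and Chen~\cite{Chen}, and to number fields by Palmer~\cite{Pal1,Pal2}.

\subsection{Hausdorff measure}
A \emph{dimension function} is a continuous increasing function $\df\colon[0,\infty)\to[0,\infty)$ with $\df(0)=0$, and $\sH^\df$ is the associated Hausdorff measure. In $\R^d$ we always assume that $\df(x)/x^d$ is monotonic. We shall use the Mass Transference Principle.

\begin{theorem}[Beresnevich--Velani~\cite{BV}]\label{thm:MTP}
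Let $B(x_i,r_i)$ be balls in $\R^d$ with $r_i\to0$. If the set $\limsup B(x_i,\df(r_i)^{1/d})$ has full Lebesgue measure, then $\sH^\df(B\cap\limsup B(x_i,r_i))=\sH^\df(B)$ for every ball $B$.
\end{theorem}

\section{Quaternionic and octonionic arithmetic}\label{sec:arith}

\subsection{Preliminaries}
Let $\A$ be $\Qu$ or $\Oc$, of dimension $d=4$ or $8$, and put
\[
\nu=d/2,\qquad s=\nu-1 .
\]
Let $\cO$ be the Hurwitz integers or Coxeter's integral octonions (see \cite{CSm,Cox}). Write $N(x)=|x|^2$ and $\ip xy=N(x+y)-N(x)-N(y)$. The norm $N$ is multiplicative, and
\begin{equation}\label{eq:id}
\begin{gathered}
\bar a(aq)=N(a)q,\qquad (aq)\bar q=N(q)a,\qquad \bar a(bq)+\bar b(aq)=\ip ab q,\\
\ip{ax}y=\ip x{\bar ay},\qquad \ip{xq}y=\ip x{y\bar q}.
\end{gathered}
\end{equation}
As a lattice $\cO$ is $D_4$ or $E_8$. Its dual $\cO^*$ satisfies $2\cO^*\subset\cO$, and it has at most $240\sigma(m)$ elements of norm $m$, where $\sigma(m)=\sum_{j\mid m}j^s$. Every lattice in $\cO\otimes\Q$ on which $N$ is integer-valued lies in a lattice isometric to $\cO$. Indeed the maximal such lattices form one genus \cite[\S\S91, 102]{OM}, and $D_4$ and $E_8$ are alone in their genera~\cite{CSl}.

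An integer $m$ \emph{divides} $z$ if $z\in m\cO$. For non-zero $z\in\cO$, the \emph{content} $\beta(z)$ is the largest integer dividing $z$, and $z$ is \emph{primitive} if $\beta(z)=1$. Put
\[
z_0=z/\beta(z),\qquad \alpha(z)=N(z)/\beta(z).
\]
The first identity in \eqref{eq:id} shows that
\begin{equation}\label{eq:prim}
\text{if $z$ is primitive, $a\in\cO$ and $az\in m\cO$, then $m\mid N(a)$.}
\end{equation}

The letter $\ell$ always denotes a rational prime. Let $A(m)=\prod_{\ell\mid m}(1+\ell^{-1/2})$, so that $A(m)\ll m^\eps$. The bounds
\[
\sigma(mn)\le\sigma(m)\sigma(n),\qquad \sigma(m)\ll A(m)m^s,\qquad \sum_{j\le \rho}\sigma(mj)\ll\sigma(m)\rho^\nu\quad(\rho>0)
\]
will be used without comment.

For odd $\ell$ the form $N$ on $\cO/\ell\cO$ is non-degenerate and split. A vector or subspace is \emph{isotropic} if $N$ vanishes on it. Given a non-zero isotropic vector $z$, the \emph{cover at $z$} is the family of maximal isotropic subspaces through $z$, with equal weights adding up to $\theta(\ell)=\ell^{s-1}+1$. Each member has index $\ell^\nu$. A split space of dimension $2n$ has $\prod_{0\le i<n}(\ell^i+1)$ maximal isotropic subspaces. Hence the members containing a vector $z'$ have total weight
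\begin{equation}\label{eq:cover}
\begin{cases}
\theta(\ell)&\text{if $z'$ is a multiple of $z$},\\
1&\text{if $z'$ is any other isotropic vector orthogonal to $z$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
When covers at several primes are combined, the weights are multiplied, and $\theta$ is extended multiplicatively. Note that $\theta(\ell)/\sigma(\ell)\le2/\ell$.

\subsection{Counting factorisations}
Two non-zero elements $z,w$ of $\cO\otimes\Q$ will be called \emph{close at $\ell$} if
\[
\ord_\ell N(z)=\ord_\ell N(w)\le\ord_\ell\ip zw .
\]

\begin{lemma}\label{lem:sphere}
Let $Q$ be a positive rational multiple of $N$ which is integer-valued on a lattice $\Gamma\subset\cO\otimes\Q$. Then $Q(z)=m$ has at most $240\sigma(m)$ solutions in $\Gamma$. If $t$ is a product of distinct odd primes, each dividing $m$ exactly once, then $O(\sigma(m)t^{-1/2})$ of the solutions are close to a given $w$ at every $\ell\mid t$.
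\end{lemma}

\begin{proof}
Every positive rational is a norm, and closeness is preserved by rational similarities. So we may take $Q=N$ and then $\Gamma=\cO$, which gives the first statement. In the second we may assume that $\ord_\ell N(w)=1$ for $\ell\mid t$. Then $\ell^jw$ is primitive at $\ell$ for some $j\ge0$. Modulo $\ell$ this vector is isotropic, and each $z$ counted is isotropic and orthogonal to it. The covers at these vectors give sublattices of total weight $\theta(t)$ on which $N/t$ is integer-valued. By \eqref{eq:cover} the count is at most $240\,\theta(t)\sigma(m/t)\ll\sigma(m)t^{-1/2}$.
\end{proof}

Apart from the statements about closeness, the next lemma is a weak form of the factorisation theory of Rehm~\cite{Rehm} and of Conway and Smith~\cite{CSm}.

\begin{lemma}\label{lem:fact}
Let $k=aq\ne0$ with $a,q\in\cO$. Then $e=\beta(k)/\beta(q)$ and $f=\alpha(k)/\alpha(q)$ are integers, $N(a)=ef$ and $\bar ak_0=fq_0$. Moreover:
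\begin{enumerate}
\item[(i)] given $q,e,f$, there are $O(\sigma(f))$ possibilities for $k$;
\item[(ii)] given $k,e,f$, there are $O(\sigma(e))$ possibilities for $q$. If $t$ is a product of distinct odd primes, each dividing $e$ exactly once, then $O(\sigma(e)t^{-1/2})$ of them are close to a given $w$ at every $\ell\mid t$;
\item[(iii)] if also $k=br$, with corresponding integers $e',f'$, then $\gcd(f,f')$ divides $\ip ab$, and $q,r$ are close at every $\ell$ such that $\ell\nmid ee'$ and $\ord_\ell f=\ord_\ell f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $e$ is an integer and $aq_0=ek_0$. By \eqref{eq:prim}, $f=N(a)/e$ is an integer, and $\bar ak_0=fq_0$ by \eqref{eq:id}. For (i), apply Lemma~\ref{lem:sphere} to the form $N/e$ on $\{a\in\cO\colon aq_0\in e\cO\}$. For (ii), the form $N/f$ is integer-valued on $\{a\in\cO\colon\bar ak_0\in f\cO\}$. Carry this lattice over by the similarity $a\mapsto\bar ak/ef$, which takes $a$ to $q$, and apply Lemma~\ref{lem:sphere} with $m=e$.

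In (iii), $\gcd(f,f')$ divides $\bar zk_0$ for $z=a$, $b$ and $a+b$. Hence it divides their norms, and so divides $\ip ab$. The last assertion follows from $\ip qr=N(k)\ip ab/N(a)N(b)$.
\end{proof}

\subsection{Families of lattices}
We use two facts from the geometry of numbers~\cite{Cassels}. A lattice with successive minima $\lambda_1\le\dots\le\lambda_d$ has determinant $\asymp\prod\lambda_j$, and it has $\asymp\prod\max(1,R/\lambda_j)$ points in the ball of radius $R$ about $0$. Also $\lambda_d\ll1/\lambda_1^*$, where $\lambda_1^*$ is the minimum of the dual lattice. The following is in the spirit of Davenport's shrinking lemma~\cite[Ch.~12]{Dav}.

\begin{lemma}\label{lem:shrink}
Let $Q$ be a positive multiple of $N$, and consider a finite family of lattices in $\A$ with positive weights of sum at most $J$. Let $n(\rho)$ be the weighted total number of their non-zero points with $Q\le\rho$. Suppose that $n(\rho)\le Z\rho^\nu$ for all $\rho>0$, and put $Z_\infty=\lim_{\rho\to\infty}n(\rho)\rho^{-\nu}$. Then
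\[
n(\rho)\ll Z_\infty\rho^\nu+J^{1/d}(Z\rho^\nu)^{1-1/d}.
\]
\end{lemma}

\begin{proof}
We may assume that $L=(Z\rho^\nu/J)^{1/d}\ge1$. Measure lengths by $\sqrt Q$. The lattices with $\lambda_d\le\sqrt\rho$ contribute $O(Z_\infty\rho^\nu)$. For each of the others, dividing the radius by $L$ divides the number of points, including $0$, by $O(L^{d-1})$. So these contribute $O(L^{d-1}(n(\rho/L^2)+J))=O(L^{d-1}J)$.
\end{proof}

\section{$\Psi$-approximable quaternions and octonions}\label{sec:approx}

\subsection{Reduced fractions}
Let $p,q\in\cO$ with $q\ne0$. The pair $(p,q)$ is \emph{reduced at $\ell$} unless $\ell$ divides all three of
\[
N(p),\qquad p\bar q,\qquad N(q),
\]
and it is \emph{reduced} if it is reduced at every prime. For Hurwitz integers this is the usual right coprimality. For the norm of a common right divisor divides all three, and conversely one takes norms in a relation $up+vq=1$.

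Being reduced at $\ell$ depends only on $p$ modulo $\ell\cO+\cO q$. Let $\delta_\ell(q)$ be the density of such $p$. The analogue of Euler's function is the number
\[
\Phi(q)=N(q)^\nu\prod_{\ell\mid N(q)}\delta_\ell(q)
\]
of classes $p$ modulo $\cO q$ for which $(p,q)$ is reduced.

\begin{lemma}\label{lem:phi}
Let $\ell\mid N(q)$. Then $\delta_\ell(q)=1-\ell^{-\nu}$ if $\ell\nmid q$, and $\delta_\ell(q)=(1-\ell^{-1})(1-\ell^{-\nu})$ if $\ell\mid q$, except that $\delta_2(q)=3/4$ in both cases for $\Qu$. Thus
\[
\Phi(q)\asymp N(q)^\nu\,\varphi(\beta(q))/\beta(q).
\]
A point of $\A$ equals $pq^{-1}$ for at most $240$ reduced pairs.
\end{lemma}

\begin{proof}
If $\ell\mid q$ the condition is $\ell\nmid N(p)$, and we count the zeros of a split form; for $\Qu$ and $\ell=2$ the zeros form a plane. If $\ell\nmid q$ the condition is $\ell\nmid p\bar q$, by \eqref{eq:prim}. The kernels of right multiplication by $q$ and by $\bar q$ modulo $\ell$ are isotropic, so have dimension at most $\nu$. Each contains the image of the other map, so both have dimension $\nu$.

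If $x=pq^{-1}$ with $(p,q)$ reduced, then $N(q)$ generates the ideal $\{n\in\Z\colon nx\in\cO,\ nN(x)\in\Z\}$. This ideal contains $N(r)$ for every $r$ in the lattice $\{r\in\cO\colon xr\in\cO\}$. Now apply Lemma~\ref{lem:sphere} with $Q=N/N(q)$ and $m=1$.
\end{proof}

For any function $\Psi\colon\cO\setminus\{0\}\to[0,\infty)$, consider the inequality
\begin{equation}\label{eq:main}
|\xi-pq^{-1}|<\Psi(q).
\end{equation}
Let $\cW(\Psi)$ be the set of $\xi\in\A$ for which it holds for infinitely many pairs $(p,q)$, and $\cW'(\Psi)$ the set for which it holds for infinitely many reduced pairs.

\subsection{The need for reduction}\label{sub:example}
The example of Duffin and Schaeffer carries over. Let $n$ be a product of odd primes, and put $\Psi(q)=\eps/n$ for all $q=na^{-1}$ with $a\in\cO$ and $N(a)\mid n$. The fractions $pq^{-1}$ all lie in $n^{-1}\cO$, so the balls \eqref{eq:main} cover a set of measure $O(\eps^d)$ in $\A/\cO$. Yet the sum of their volumes is $\gg\eps^d\prod_{\ell\mid n}(1+1/\ell)$, which can be made as large as we please.

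\section{Metrical Diophantine approximation in $\Qu$ and $\Oc$}\label{sec:results}

\subsection*{The Duffin--Schaeffer theorem}

\begin{theorem}\label{thm:DS}
Let $\A$ be $\Qu$ or $\Oc$ and let $\Psi\colon\cO\setminus\{0\}\to[0,\infty)$ be any function. Then
\[
\cW'(\Psi)\text{ is }
\begin{cases}
\text{null}&\text{when }\sum_q\Phi(q)\Psi(q)^d<\infty,\\
\text{full}&\text{when }\sum_q\Phi(q)\Psi(q)^d=\infty.
\end{cases}
\]
\end{theorem}

\subsection*{The quantitative form}
Normalise Lebesgue measure so that $\A/\cO$ has measure $1$. Let $S(\xi,H)$ be the number of reduced solutions of \eqref{eq:main} with $N(q)\le H$. Its mean is
\[
M(H)=\sum_{N(q)\le H}m_q,\qquad m_q=|B(0,1)|\,\Phi(q)\Psi(q)^d .
\]

\begin{theorem}\label{thm:count}
If $M(H)\to\infty$, then for almost all $\xi\in\A$,
\[
S(\xi,H)=M(H)+O\bigl(M(H)^{1-1/(16d)}\bigr)\qquad(H\to\infty).
\]
\end{theorem}

The exponent is not claimed to be best possible.

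\subsection*{The Hausdorff measure form}

\begin{theorem}\label{thm:H}
For any $\Psi$, any dimension function $\df$ and any ball $B\subset\A$,
\[
\sH^\df(B\cap\cW'(\Psi))=
\begin{cases}
0&\text{when }\sum_q\Phi(q)\,\df(\Psi(q))<\infty,\\
\sH^\df(B)&\text{when }\sum_q\Phi(q)\,\df(\Psi(q))=\infty.
\end{cases}
\]
\end{theorem}

\subsection*{Unreduced fractions}
If $\Psi(q)$ does not tend to $0$, then $\cW(\Psi)=\A$. In the remaining case the analogue of Catlin's conjecture holds for quaternions.

\begin{theorem}\label{thm:Catlin}
Let $\A=\Qu$, let $\Psi(q)\to0$ as $|q|\to\infty$, and put $\Psi^*(q)=\max_{y\in\cO\setminus\{0\}}\Psi(qy)$. Then $\sH^\df(B\cap\cW(\Psi))$ is $0$ or $\sH^\df(B)$ according as $\sum_q\Phi(q)\,\df(\Psi^*(q))$ converges or diverges.
\end{theorem}

The deduction uses associativity, and we do not obtain Catlin's conjecture for octonions. For functions of the norm, however, the theorems of Khintchine, Jarn\'{\i}k and Jarn\'{\i}k--Besicovitch hold in $\Oc$ without monotonicity.

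\begin{theorem}\label{thm:KJ}
Let $\A=\Oc$ and $\Psi(q)=\psi(N(q))$, where $\psi\colon\N\to[0,\infty)$. Then $\sH^\df(B\cap\cW(\Psi))$ is $0$ or $\sH^\df(B)$ according as $\sum_nn^7\,\df(\psi(n))$ converges or diverges. In particular, if $\Psi(q)=|q|^{-v}$ with $v\ge2$, then $\cW(\Psi)$ has Hausdorff dimension $16/v$.
\end{theorem}

\section{Common multiples}\label{sec:multiples}

Fix $X>0$ and give each non-zero $q\in\cO$ the measure
\[
\mu(q)=\Bigl(\frac{N(q)}X\Bigr)^{\nu}\,\frac{\varphi(\beta(q))}{\beta(q)} .
\]
Pairs are given the product measure. A set of pairs is regarded as a bipartite graph, and the \emph{degree} of a vertex is the measure of its set of neighbours.

\begin{proposition}\label{prop:main}
Let $V,W\subset\cO\setminus\{0\}$ be finite and let $E\subset V\times W$. Suppose that for each $(q,r)\in E$ a common multiple
\[
k=aq=br,\qquad a,b\in\cO,\qquad 0<N(k)\le X,
\]
has been chosen, and put $D(q,r)=N(a)N(b)$. Then for any $C,\eps>0$,
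\[
\sum_{(q,r)\in E}\mu(q)\mu(r)A(D(q,r))^C\ll_{C,\eps}\bigl(\mu(V)\mu(W)\bigr)^{1/2}\bigl(2+\mu(V)+\mu(W)\bigr)^\eps .
\]
\end{proposition}

It is essential that the bound does not involve $X$. Each edge carries the integers $e,f,e',f'$ of Lemma~\ref{lem:fact}. Fix
\[
\tfrac12<\gamma<0.51,\qquad \frac{1-\gamma}{2\gamma}<\kappa<1-\gamma,
\]
so that $\kappa>0.48$. Implied constants in this section may depend on $\gamma$ and $\kappa$.

\subsection{A structured subgraph}\label{sub:structure}
Parts (i) and (ii) of the next lemma adapt the arguments of \cite{GW,HVW,KM}. Part (iii) supplies the congruences mentioned in the Introduction.

\begin{lemma}\label{lem:structure}
Let $E$ be non-empty. There are sets $V_1\subset V$ and $W_1\subset W$, of measures $x$ and $y$, a non-empty set $E'\subset E\cap(V_1\times W_1)$ and positive integers $\alpha_i,\beta_i$ $(i=1,2,3)$ with the following properties. The ratios $f_0=\alpha_3/\alpha_1$, $f_0'=\alpha_3/\alpha_2$, $e_0=\beta_3/\beta_1$, $e_0'=\beta_3/\beta_2$ are integers, with product $F$ say, and:
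\begin{enumerate}
\item[(i)] $\mu(E)\,(\mu(V)\mu(W))^{-\gamma}\ll F^\kappa\mu(E')\,(xy)^{-\gamma}$;
\item[(ii)] on each edge of $E'$,
\begin{align*}
\alpha(q)&=\alpha_1n^+/n^-,&\alpha(r)&=\alpha_2m^+/m^-,&\alpha(k)&=\alpha_3n^+m^+h,\\
\beta(q)&=\beta_1u^+/u^-,&\beta(r)&=\beta_2v^+/v^-,&\beta(k)&=\beta_3u^+v^+\tilde h,
\end{align*}
where the product $\Pi$ of the ten positive integers $n^\pm,m^\pm,u^\pm,v^\pm,h,\tilde h$ is odd and squarefree, and $A(\Pi)\le3$;
\item[(iii)] for each $(q,r)\in E'$, the set of $w\in V_1$ which are close to $r$ at all primes dividing $n^-u^+\tilde h$ but not $F$ has measure at least $\mu(E')/4y$. The same holds with the two sides interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{data} of an edge at $\ell$ are the three vectors
\[
i=(\ord_\ell\alpha(q),\ord_\ell\beta(q)),\quad j=(\ord_\ell\alpha(r),\ord_\ell\beta(r)),\quad g=(\ord_\ell\alpha(k),\ord_\ell\beta(k))-\max(i,j).
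\]
Maxima and minima are taken coordinatewise, so $g\ge0$, and $|\cdot|$ here denotes the sum of the absolute values of the coordinates. For non-empty $G\subset E$, let $V_G,W_G$ be its sets of endpoints and $g_0$ the minimum of $g$ on $G$. Define the integer $F(G)$ by
\[
\ord_\ell F(G)=
\begin{cases}
2|g_0|+|i-j|&\text{if $i$ and $j$ are both constant on $G$},\\
2|g_0|&\text{otherwise}.
\end{cases}
\]
Let $\ell_0\ge2$ be a large constant and let $c(G)$ be the number of $\ell\le\ell_0$ at which all the data are constant on $G$. Both $F(G)$ and $c(G)$ can only increase, prime by prime, on passing to a subset. Fix $B>(\sum_{n\in\Z}2^{-\kappa|n|})^4$ and choose $G$ to maximise
\[
B^{c(G)}F(G)^\kappa\mu(G)\,\bigl(\mu(V_G)\mu(W_G)\bigr)^{-\gamma}.
\]
Take $V_1=V_G$, $W_1=W_G$, and let $\Prob=\mu/\mu(G)$ on $G$.

Fix $\ell$, and let $x_i,y_j$ be the proportions by measure of $V_1,W_1$ having the vectors $i,j$. By maximality,
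\begin{equation}\label{eq:local}
\Prob(i,j)\le(x_iy_j)^\gamma\ell^{-\kappa|i-j|},\qquad
\Prob(i,j,g)\le(x_iy_j)^\gamma\ell^{-\kappa|i-j|-2\kappa|g-g_0|},
\end{equation}
where the term $|i-j|$ is omitted if $i$ and $j$ are both constant. If $\ell\le\ell_0$ and the data were not constant, the second bound would hold with a further factor $1/B$. Since $\sum_i(x_iy_{i+n})^\gamma\le1$ for each $n\in\Z^2$, the probabilities would then add up to less than $1$. So the data are constant at every $\ell\le\ell_0$.

Now let $\ell>\ell_0$; the implied constants below do not depend on $\ell_0$. If $i$ and $j$ are both constant, call their values $i_0,j_0$. Otherwise \eqref{eq:local} gives
\[
1\le\sum_i(x_iy_i)^\gamma+O(\ell^{-\kappa})\le\max_i(x_iy_i)^{\gamma-1/2}+O(\ell^{-\kappa}).
\]
So there is a vector $i_0=j_0$ for which $\zeta=2-x_{i_0}-y_{i_0}$ is $O(\ell^{-\kappa})$. Sum \eqref{eq:local} again, according as none, one or both of $i,j$ differ from $i_0$, using Cauchy's inequality in the last case. This gives
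\[
1\le1-\gamma\zeta/2+O(\zeta^\gamma\ell^{-\kappa})+O(\zeta^{2\gamma}).
\]
As $\zeta$ is small, it follows that $\zeta\ll\ell^{-\kappa'}$, where $\kappa'=\kappa/(1-\gamma)$. Note that $\kappa'>2\kappa$ and $2\gamma\kappa'>1$.

Call an edge \emph{defective} at $\ell$ if its data are not $(i_0,j_0,g_0)$. By \eqref{eq:local} this has probability $O(\ell^{-2\kappa})$, while
\[
\Prob\bigl(|i-i_0|+|j-j_0|+|g-g_0|\ge2\bigr)\ll\ell^{-2\gamma\kappa'}+\ell^{-\kappa'-\kappa}+\ell^{-4\kappa}.
\]
The right side is summable over $\ell$, and so is $\ell^{-2\kappa-1/2}$. If $\ell_0$ is large, then with probability at least $9/10$ each defect changes just one coordinate by one, and $\sum\ell^{-1/2}$ over the defective primes is at most $1$. Define $\alpha_i,\beta_i$ to be the values of $\alpha,\beta$ at $q,r,k$ corresponding to the data $(i_0,j_0,g_0)$ at every prime. Then $F=F(G)$, and these edges satisfy (ii), the ten integers recording the ten kinds of defect.

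It remains to arrange (iii). Comparing $G$ with the graph obtained by deleting a set $W'\subset W_1$ gives $1-\Prob(r\in W')\le(1-\mu(W')/y)^\gamma$, whence
\begin{equation}\label{eq:mindeg}
\Prob(r\in W')\ge\mu(W')/2y .
\end{equation}
If $r$ has $j=j_0$, let $\pi_\ell(r)$ be the conditional probability that an edge at $r$ is defective at $\ell$. Otherwise put $\pi_\ell(r)=0$. Let $W'=\{r\colon\pi_\ell(r)\ge\lambda\}$, where $\lambda>0$. Maximality gives \eqref{eq:local} for the edges at $W'$, with $\mu(W')/y$ in place of $y_j$. Therefore
\[
\lambda\,\Prob(r\in W')\ll(\mu(W')/y)^\gamma\ell^{-2\kappa}\ll\Prob(r\in W')^\gamma\ell^{-2\kappa}.
\]
Thus $\Prob(\pi_\ell\ge\lambda)\ll(\ell^{-2\kappa}/\lambda)^{1/(1-\gamma)}$. The exponent exceeds $2$, so $\pi_\ell^2$ has mean $O(\ell^{-4\kappa})$.

Choose a random edge $(q,r)$ and then a random edge $(w,r)$ at $r$. The probability that both are defective at some prime where $r$ has $j=j_0$ is $O(\sum_{\ell>\ell_0}\ell^{-4\kappa})$, which we may take to be less than $1/20$. Hence, with probability at least $9/10$ in $(q,r)$, at least half of the neighbours $w$ of $r$ have no such prime. By \eqref{eq:mindeg} these $w$ have measure at least $\mu(G)/4y$. If $(q,r)$ satisfies (ii), and $\ell$ divides $n^-u^+\tilde h$ but not $F$, then $(w,r)$ is not defective at $\ell$, and so $\ell\nmid D(w,r)$. By Lemma~\ref{lem:fact}(iii), $w$ and $r$ are close at $\ell$. The other side is treated in the same way. The set $E'$ of edges which pass all three tests has $\mu(E')\ge\mu(G)/2$, and (i) follows from the choice of $G$.
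\end{proof}

\subsection{Degrees}\label{sub:degrees}
Put $K=F(2+\mu(V)+\mu(W))$. We shall prove that, for every $\eps>0$,
\begin{equation}\label{eq:goal}
\mu(E')\ll K^\eps(xy/F)^{1/2}.
\end{equation}

This implies Proposition~\ref{prop:main}. For $\mu(E')\le xy$ as well, so that $\mu(E')\ll K^\eps(xy)^\gamma F^{\gamma-1}$. For small $\eps$, Lemma~\ref{lem:structure}(i) then gives
\[
\mu(E)\ll F^{-(1-\gamma-\kappa)/2}\bigl(\mu(V)\mu(W)\bigr)^\gamma\bigl(2+\mu(V)+\mu(W)\bigr)^\eps .
\]
Apply this to the set of edges with $2^n\le A(D)<2^{n+1}$. By Lemma~\ref{lem:structure}(ii), $2^n\ll A(F)$, so the power of $F$ is $O(2^{-(C+1)n})$. Now sum over $n$ and take $\gamma$ close to $1/2$.

If $\mu(E')\le1/F$, then \eqref{eq:goal} follows from $\mu(E')\le xy$. So we assume from now on that $\mu(E')>1/F$. Then $(xy/F)^{1/2}\ge1/K$, and the sets in Lemma~\ref{lem:structure}(iii) make up a proportion at least $1/4K^3$ of $V_1$. By averaging over $w$ we obtain the following principle, together with its counterpart on the other side.

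\begin{quote}
$(*)$ \emph{When counting any set of edges of $E'$ we may assume, at the cost of a factor $4K^3$, that $r$ is close to one fixed $w$ at all primes dividing $n^-u^+\tilde h$ but not $F$.}
\end{quote}

On $E'$ we have
\begin{equation}\label{eq:ef}
f=f_0n^-m^+h,\qquad f'=f_0'n^+m^-h,\qquad e=e_0u^-v^+\tilde h,\qquad e'=e_0'u^+v^-\tilde h .
\end{equation}
The vertex $q$ determines $n^\pm,u^\pm$, and $r$ determines $m^\pm,v^\pm$. Fix $q$ and the other six integers. Choosing first $k$ and then $r$ by Lemma~\ref{lem:fact}, we find that the number of edges is
\begin{equation}\label{eq:basic}
\ll\sigma(f)\sigma(e')\ll A(F)^2(fe')^s .
\end{equation}
The condition $N(k)\le X$ reads $h\le X/(N(r)e'f_0'n^+m^-)$. Sum over $h$, and use $\varphi(\beta(r))/\beta(r)\le v^-\varphi(\beta_2/v^-)/\beta_2$. It follows that given values of $m^\pm,v^\pm,\tilde h$ contribute
\begin{equation}\label{eq:deg}
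\ll A(F)^2c_1\,\frac{(n^-m^+)^s}{(n^+m^-)^\nu\,u^+\tilde h}\cdot\frac{\varphi(\beta_2/v^-)}{\beta_2},\qquad c_1=\frac{f_0^s}{e_0'f_0'^{\,\nu}},
\end{equation}
to the degree of $q$. The last factor has sum at most $1$ over $v^-\mid\beta_2$. There is a similar bound for the degree of $r$, with a constant $c_2$ satisfying $c_1c_2=1/F$.

Let $[n]$ be the largest power of $2$ not exceeding $n$, and write $P^\pm=[n^\pm]$, $R^\pm=[m^\pm]$. Divide the vertices $q$ into \emph{blocks} $I$ according to $(P^+,P^-,[u^+])$, and the vertices $r$ into blocks $I'$ according to $(R^+,R^-,[v^+])$. Put
\[
\lambda(I)=(P^+)^\nu(P^-)^{-s}[u^+],\qquad\lambda(I')=(R^+)^\nu(R^-)^{-s}[v^+],\qquad\tau=\lambda(I')/\lambda(I).
\]
Summing \eqref{eq:deg} shows that the edges between $I$ and $I'$ with a given $[\tilde h]$ have measure
\begin{equation}\label{eq:block}
\ll A(F)^2\min\bigl(c_1\mu(I)\tau,\ c_2\mu(I')/\tau\bigr).
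\end{equation}
The primes dividing $u^+\tilde h$ but not $F$ divide $e'$ exactly once. So $(*)$ and Lemma~\ref{lem:fact}(ii) allow \eqref{eq:basic} to be multiplied by $K^{O(1)}(u^+\tilde h)^{-1/2}$, and the same edges also have measure
\begin{equation}\label{eq:block2}
\ll K^{O(1)}\min\bigl(([u^+][\tilde h])^{-1/2}\mu(I)\tau,\ ([v^+][\tilde h])^{-1/2}\mu(I')/\tau\bigr).
\end{equation}

These bounds cannot yet be summed, since arbitrarily many blocks may share one value of $\lambda$. This is the main difficulty, and it is met by the next lemma. For an edge of $E'$ put
\[
\Xi=u^+v^+\tilde h^2,\qquad Y=\max\bigl(\min(P^+,P^-),\ \min(R^+,R^-)\bigr).
\]

\begin{lemma}\label{lem:key}
There is an absolute constant $C_1$ such that the edges of $E'$ with given $u^+,v^+,\tilde h$ and with $Y>(K\Xi)^{C_1}$ have measure $O((K\Xi)^{-2})$.
\end{lemma}

Granted this, all such edges together have measure $O(K^{-2})$ and may be discarded. Fix $[u^+]$, $[v^+]$ and $[\tilde h]$. Among the remaining edges, each value of $\lambda$ belongs to $O(\log K\Xi)$ blocks. In \eqref{eq:block} or \eqref{eq:block2}, use the first term for $\tau\le\tau_0$ and the second for $\tau>\tau_0$, sum the geometric series, and optimise $\tau_0$. The total is
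\[
\ll(xy)^{1/2}\log(K\Xi)\,\min\bigl(A(F)^2F^{-1/2},\ K^{O(1)}\Xi^{-1/4}\bigr).
\]
The sum of this over the three powers of $2$ is $O(A(F)^2(\log K)^4(xy/F)^{1/2})$, which proves \eqref{eq:goal}.

\subsection{The proof of Lemma~\ref{lem:key}}
Absorb the fixed integers $u^+,v^+,\tilde h$ into $\beta_1,\beta_2,\beta_3$. This multiplies $F$ and $K$ by $\Xi$, and we keep the same letters for the new quantities. Writing $u,v$ for $u^-,v^-$, we now have
\[
\beta(q)=\beta_1/u,\quad\beta(r)=\beta_2/v,\quad\beta(k)=\beta_3,\quad e=e_0u,\quad e'=e_0'v,\quad\tau=\Bigl(\frac{R^+}{P^+}\Bigr)^{\nu}\Bigl(\frac{P^-}{R^-}\Bigr)^{s}.
\]
Fixed powers of $K$ are harmless here, and we write $\lesssim$ for $\ll K^{O(1)}$, the exponent being independent of $C_1$.

By symmetry it is enough to consider the set $\cE$ of edges with $Y=\min(P^+,P^-)>K^{C_1}$. By Cauchy's inequality there is a vertex $r_1\in W_1$ for which the set
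\[
\cE_1=\{(q,r)\in\cE\colon(q,r_1)\in\cE\}
\]
has measure at least $\mu(\cE)^2/xy$. So it suffices to prove that $\mu(\cE_1)\ll K^{-6}$.

Let $\cB$ be the part of $\cE_1$ between the blocks $I$ and $I'$. Put $\mu_*=\mu(I)+\mu(I')$ and $\tau_*=\max(\tau,1/\tau)$. By \eqref{eq:block}, $\mu(\cB)\lesssim\mu_*/\tau_*$. In \S\S\ref{sub:A} and~\ref{sub:B} we show that
\begin{align}
\mu(\cB)&\lesssim\mu_*\tau_*Y^{-1/2}&&\text{if }P^+\ge(P^-)^{40},\label{eq:A}\\
\mu(\cB)&\lesssim\mu_*\tau_*Y^{-1/128}\log2R^+&&\text{in all cases}.\label{eq:B}
\end{align}
When \eqref{eq:A} does not apply, $P^+\le Y^{40}$. Since $\min(R^+,R^-)\le Y$, the formula for $\tau$ then gives $\log2R^+\ll\log(2Y\tau_*)$. Thus $\mu(\cB)\lesssim\mu_*\tau_*^2Y^{-1/200}$ in every case, and a weighted geometric mean with the first bound gives
\[
\mu(\cB)\lesssim\mu_*\tau_*^{-1/4}Y^{-1/800}.
\]
Given $\tau$, $Y$ and one of the blocks, there are $O(\log2Y)$ choices for the other. Summing over the powers of two $\tau$ and $Y$ yields $\mu(\cE_1)\lesssim K^{-C_1/1000}$, which is enough if $C_1$ is large.

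\subsection{Fixing a cofactor: the proof of \eqref{eq:A}}\label{sub:A}
Here $Y=P^-$. The idea is that, once $b$ is fixed, the closeness of $r$ to $w$ becomes a linear condition on $a$.

Fix $q\in I$ and $m^-,v,h$, so that $e,e',f'$ are fixed, and let $m^+$ vary in $[R^+,2R^+)$. Put
\[
\Omega=(e'h)^s(P^-R^+)^\nu .
\]
The bound \eqref{eq:basic} allows $\lesssim\Omega/P^-$ such edges, and this is what led to the degree bound $\lesssim\tau$. So it suffices to show that their number is
\begin{equation}\label{eq:Agoal}
\lesssim\Omega\,(P^-)^{-3/2}(1+\tau^{-1/d}).
\end{equation}
Let $h_*$ and $t$ be the products of the primes which divide $h$ and $n^-$ respectively, but not $F$. By \eqref{eq:ef}, $h_*$ is coprime to $ee'f'/h_*$ and $t$ is coprime to $ee'f'$. Put $Q=N/e$. An edge is determined by $(a,b)$, and it has $Q(a)=f\le\rho_1$, where $\rho_1=2f_0n^-R^+h$.

\subsubsection*{A family of lattices}
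For each $b\in\cO$ of norm $e'f'$, let $h_b=\gcd(h_*,\beta(bq_0))$ and
\[
\Gamma_b=\{a\in\cO\colon aq_0\in e\cO,\ \ \bar b(aq_0)\in ef'\cO,\ \ h_*\mid\ip ab\}.
\]
By Lemma~\ref{lem:fact}, every edge has $a\in\Gamma_b$. If $a\in\Gamma_b$, then $h_*$ divides $\bar a(bq_0)=\ip abq_0-\bar b(aq_0)$. Hence it divides $N(a)bq_0$, and so $h_*/h_b$ divides $N(a)$.

For $\ell\mid h_b$, the vector $b$ is non-zero and isotropic modulo $\ell$. We further require $a$ to lie in a member of the cover at $b$ for each such $\ell$. As $b$ varies, this gives a weighted family of lattices. Each of them contains $ef'\cO$, and on each of them $h_*\mid Q$. By \eqref{eq:cover}, the $a$ of any edge lies in lattices of total weight at least $1$ belonging to its $b$. By \eqref{eq:prim} and Lemma~\ref{lem:sphere}, the weight of the whole family is
\[
\ll\sum_{j\mid h_*}\theta(j)\sigma(e'f'/j)\lesssim(e'f')^s\lesssim\frac{\Omega}{\tau P^+P^-}.
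\]

\subsubsection*{Counting its points}
We claim that the hypothesis of Lemma~\ref{lem:shrink} holds with $Z\lesssim e'^s/h$, so that $Z\rho_1^\nu\lesssim\Omega$. Let $a$ be a non-zero point of one of the lattices, and put
\[
g=\gcd(f',\beta(aq_0/e)),\qquad g_2=\gcd(g,h_*),\qquad g_1=g/g_2,\qquad g_3=\gcd(\beta(a),h_*).
\]
Then $g_3\mid g_2$. Every $b$ with $a\in\Gamma_b$ lies in the lattice $\{b\in\cO\colon\bar b\,(aq_0)_0\in(f'/g)\cO\}$. On this lattice the form $gN/f'$ is integer-valued, and its value at $b$ is $e'g$.

The weight with which $b$ counts $a$ is a product of factors \eqref{eq:cover} over $\ell\mid h_b$. A factor can exceed $1$ only if $a$ is a multiple of $b$ modulo $\ell$; then $\ell\mid aq_0$, so $\ell\mid g_2$. For $\ell\mid g_3$ we bound the factor by $\theta(\ell)$. For $\ell\mid g_2/g_3$, both $a$ and $b$ are non-zero and isotropic modulo $\ell$, and they are orthogonal. So the factor (taken to be $1$ if $\ell\nmid h_b$) is at most the weight which the cover at $a$ gives to $b$. By Lemma~\ref{lem:sphere}, the lattices containing $a$ therefore have total weight
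\[
\ll\theta(g_2)\sigma(e'g_1g_3).
\]

Next we count the $a$ with given $g_1,g_2,g_3$ and $Q(a)\le\rho$. The vector $a'=a/g_3$ lies in $\{a'\in\cO\colon a'q_0\in(eg/g_3)\cO\}$. On this lattice $g_3N/eg$ is integer-valued, and its value $Q(a)/gg_3$ at $a'$ is a multiple of $h_*/g_2$. Hence there are $O(\sigma(h_*/g_2)(\rho/h_*g_1g_3)^\nu)$ such $a$. We may therefore take
\[
Z\ll h_*^{-\nu}\sum_{g_1\mid f'}\ \sum_{g_3\mid g_2\mid h_*}\theta(g_2)\sigma(h_*/g_2)\frac{\sigma(e'g_1g_3)}{(g_1g_3)^\nu}\ll A(e'f')^{O(1)}\frac{e'^s}{h_*}\lesssim\frac{e'^s}h,
\]
as claimed.

\subsubsection*{The congruence}
By $(*)$ we may assume that $r$ is close to a fixed $w$ at each $\ell\mid t$. For these primes, $\ord_\ell N(w)=\ord_\ell N(r)=\ord_\ell N(q)+1$. The vector $z=(bw)\bar q/N(q)$ does not depend on $a$, and
\[
N(z)=N(b)N(w)/N(q),\qquad\ip az=N(b)\ip rw/N(q).
\]
Thus $\ord_\ell N(z)=1$ and $\ord_\ell\ip az\ge1$, while $\ell\mid N(a)$. As in Lemma~\ref{lem:sphere}, we may refine each lattice by the covers at the primitive multiples of $z$, for all $\ell\mid t$, and every edge is still counted with weight at least $1$. Since $t$ is coprime to $ef'$, the new lattices have index $t^\nu$ in the old ones. So the total weight and $Z$ are multiplied by at most $\theta(t)\le t^s$, and $Z_\infty$ is multiplied by $\theta(t)t^{-\nu}\ll t^{-3/2}$. By Lemma~\ref{lem:shrink}, the number of edges is
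\[
\lesssim\Omega\bigl((P^-)^{-3/2}+(P^-)^s(\tau P^+P^-)^{-1/d}\bigr).
\]
Since $P^+\ge(P^-)^{40}$, this proves \eqref{eq:Agoal}.

\subsection{Multiples with many divisors: the proof of \eqref{eq:B}}\label{sub:B}
The bound \eqref{eq:block} can be attained only if a typical $k$ has a divisor $q$ for many values of $n^-$. We show that such $k$ are rare.

Divide the endpoints $q$ of $\cB$ into classes $\cC$ according to $(n^+,u)$. The integer $e$ is constant on each class. For $k$ of content $\beta_3$, let $\omega(k)$ be the number of $q\in\cC$ with $k\in\cO q$. The counterpart of \eqref{eq:deg} shows that $\cC$ contributes
\[
\lesssim\frac1{\tau P^+}\cdot\frac{\varphi(\beta_1/u)}{\beta_1}
\]
to the degree of $r$, and it does so by way of the bound $\omega(k)\lesssim e^sP^-$. Call $k$ \emph{popular} for $\cC$ if $\omega(k)\ge e^sP^-Y^{-1/128}$. The edges whose $k$ is not popular contribute $\lesssim\tau^{-1}Y^{-1/128}$ to the degree of $r$. The classes with $\mu(\cC)>Y^{-1/2}\varphi(\beta_1/u)/\beta_1$ contribute $\lesssim xY^{1/2}/\tau P^+\lesssim\tau^{-1}Y^{-1/2}$. Both amounts are acceptable.

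It remains to bound the degree of a vertex $q$ in any other class $\cC$, counting only edges with popular $k$. Fix such a $q$, and put
\[
Q=N/eN(q),\qquad U=X/eN(q).
\]
Every element of $\cC$ has measure $\asymp(eU)^{-\nu}u\varphi(\beta_1/u)/\beta_1$, so
\begin{equation}\label{eq:size}
\#\cC\lesssim Y^{-1/2}e^sU^\nu .
\end{equation}
We keep $n^-$ for the value at $q$ and write $n'$ for its value at $q'\in\cC$. Let $\cC'$ consist of the $q'$ with $\gcd(n^-,n')\le L$. This excludes at most $2P^-A(n^-)L^{-1/2}$ values of $n'$, each of which contributes $\lesssim e^s$ to $\omega(k)$. So we can choose $L\lesssim Y^{1/64}$ such that at least half of the divisors in $\cC$ of any popular $k$ lie in $\cC'$. We shall apply Lemma~\ref{lem:shrink}, with unit weights, to
\[
\Gamma_{q'}=\cO q\cap\cO q'\cap\beta_3\cO,\qquad q'\in\cC'.
\]

\subsubsection*{Counting their points}
Fix $n'$ and let $n_*=n^-/\gcd(n^-,n')$. Let $m_1^\pm,v_1$ be the integers belonging to $r_1$, and put $\Theta=2Fn^+n'u\,m_1^+m_1^-v_1$. Then $A(\Theta)\ll A(F)$. Since $(q',r_1)$ is an edge, \eqref{eq:ef} and Lemma~\ref{lem:fact}(iii) show that $q'$ is close to $r_1$ at every $\ell\nmid\Theta$. Let $g^\flat$ denote the product of the primes $\ell\nmid\Theta$ which divide $g$ exactly once. By Lemma~\ref{lem:fact}(ii), any $k$ of content $g\beta_3$ lies in $\cO q'$ for
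\begin{equation}\label{eq:div}
\ll\sigma(eg)\,(g^\flat)^{-1/2}
\end{equation}
of the $q'$ with this $n'$.

If $k\in\Gamma_{q'}$ has content $g\beta_3$, then $Q(k)/g=\alpha(k)/\alpha(q)$. This is a multiple of $n_*$, because $\alpha(q')=\alpha(q)n^-/n'$ divides $\alpha(k)$. By Lemma~\ref{lem:fact}(i) there are $O((\rho/g)^\nu/n_*)$ such $k$ with $Q(k)\le\rho$. Now
\[
\sum_{g\ge1}\sigma(g)g^{-\nu}(g^\flat)^{-1/2}\ll A(\Theta)^{O(1)}\lesssim1,
\]
the Euler factors at $\ell\nmid\Theta$ being $1+O(\ell^{-3/2})$. Summing over $n'$, we may take $Z\lesssim Le^s$.

\subsubsection*{Their determinants}
Again fix $n'$, and let $t$ be the product of the primes dividing $n_*$ but not $F$. Since $(q,r_1)$ is an edge, $t$ is coprime to $\Theta$. Put
\[
\Gamma_{q'}^+=\{k\in\cO q\cap\beta_3\cO\colon tk\in\cO q'\}.
\]
We claim that $[\Gamma_{q'}^+:\Gamma_{q'}]\ge t^\nu$. Localise at a prime $\ell\mid t$. Up to units, $\beta_3=\beta(q)$, which divides $\alpha(q)$, and $\alpha(q')=\ell\alpha(q)$. Since $\alpha(z)\cO\subset\cO z$ for every $z$, the lattice $\Gamma_{q'}^+$ contains $\alpha(q)\cO$. An element $\alpha(q)z$ of this lies in $\cO q'$ only if $\ell$ divides $z\,\overline{q_0'}$. By \eqref{eq:prim} this confines $z$ to an isotropic subspace modulo $\ell$, and the claim follows.

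There are $O((\rho/g)^\nu)$ elements $k\in\cO q$ of content $g\beta_3$ with $Q(k)\le\rho$. Applying \eqref{eq:div} to $tk$, we see that the lattices $\Gamma_{q'}^+$ with this $n'$ have in all
\[
\ll\rho^\nu\sum_{g\ge1}\sigma(etg)g^{-\nu}((tg)^\flat)^{-1/2}\lesssim\rho^\nu e^st^{s-1/2}
\]
non-zero points with $Q\le\rho$. Here the Euler factor at $\ell\mid t$ is $\ell^{s-1/2}(1+O(\ell^{-1/2}))$, and $A(t)\le3$. Let $\rho\to\infty$, divide by the index and sum over $n'$. Since $t\ge P^-/LF$, we obtain
\[
Z_\infty\lesssim e^sL^{3/2}(P^-)^{-1/2}.
\]

\subsubsection*{Conclusion}
By \eqref{eq:size} and Lemma~\ref{lem:shrink}, the lattices $\Gamma_{q'}$ have in all
\[
\lesssim e^sU^\nu\bigl(L^{3/2}Y^{-1/2}+LY^{-1/16}\bigr)\lesssim e^sU^\nu Y^{-3/64}
\]
non-zero points of norm at most $X$. Hence $q$ has $\lesssim Y^{-1/32}U^\nu/P^-$ popular multiples of norm at most $X$.

Let $\delta(k)$ be the number of $m\in[R^+,2R^+)$ with $A(m)\le3$ and $n^-m\mid Q(k)$. It bounds the number of values of $m^+$ that can accompany $k$. Summing over all $k\in\cO q$ of content $\beta_3$ and norm at most $X$, Lemma~\ref{lem:fact}(i) gives
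\[
\sum_k\delta(k)^2\ll\frac{U^\nu}{P^-}\sum_{R^+\le m,m'<2R^+}\frac1{\lcm(m,m')}\ll\frac{U^\nu}{P^-}\log2R^+ .
\]
By Cauchy's inequality there are $\lesssim Y^{-1/64}(U^\nu/P^-)\log2R^+$ pairs $(k,m^+)$ with $k$ popular. For each pair, Lemma~\ref{lem:fact}(ii) and a summation over $m^-$ and $v$ show that the possible $r$ have measure
\[
\lesssim R^-\Bigl(\frac{\alpha_3\beta_3R^+}{R^-X}\Bigr)^{\nu}.
\]
Finally $U=f_0Xn^-/\alpha_3\beta_3n^+$. So the popular $k$ contribute $\lesssim\tau Y^{-1/64}\log2R^+$ to the degree of $q$. This proves \eqref{eq:B}, and with it Lemma~\ref{lem:key} and Proposition~\ref{prop:main}. \qed

\section{The proof when the critical sum converges}\label{sec:conv}

Suppose that $\sum\Phi(q)\,\df(\Psi(q))<\infty$. Then $\Psi(q)\to0$. Modulo $\cO$ and for every $H$, the set $\cW'(\Psi)$ is covered by $\Phi(q)$ balls of radius $\Psi(q)$ for each $q$ with $N(q)\ge H$. Each ball is covered by $O(1)$ sets of diameter $\Psi(q)$. Letting $H\to\infty$ gives $\sH^\df(\cW'(\Psi))=0$. This proves the convergence parts of Theorems~\ref{thm:DS} and~\ref{thm:H}. The same argument applies to $\cW(\Psi)$ with $N(q)^\nu$ in place of $\Phi(q)$, and gives the convergence part of Theorem~\ref{thm:KJ}.

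\section{The proof when the critical sum diverges}\label{sec:div}

\subsection{Overlaps}
As in \cite{ABH,PV}, we estimate overlaps by sieving the differences of two fractions. Here the differences may form a skew lattice, so part of the sieving is done with the difference held fixed.

Only $q$ with $\Psi(q)>0$ need be considered. Let $\chi_q(\xi)$ be the number of $p$ for which $(p,q)$ is a reduced solution of \eqref{eq:main}. This is a function on $\A/\cO$ with mean $m_q$. The integral $\int\chi_q\chi_r$ is a sum over pairs of fractions. Let $\Sigma(q,r)$ be the part coming from pairs which are distinct as points of $\A$. Choose a non-zero $k=a\bar q=b\bar r$ of least norm, and put
\[
D=D(q,r)=N(a)N(b),\qquad\Delta=\max(\Psi(q),\Psi(r)),\qquad T=T(q,r)=|k|\Delta .
\]
In this section $C$ denotes an absolute constant, not always the same.

\begin{lemma}\label{lem:overlap}
$\Sigma(q,r)\le m_qm_r\bigl(1+O\bigl(A(D)^C(T^{-1/5}+T^{1-d})\bigr)\bigr)$.
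\end{lemma}

\begin{proof}
Let $L=\cO q^{-1}$, $L'=\cO r^{-1}$, $\Lambda=L+L'$ and $U=L\cap L'$. For $z\in\Lambda$, the pairs $(x,y)\in L\times L'$ with $x-y=z$ form a coset of $U$, embedded diagonally. Write the proportion of them for which both fractions are reduced at $\ell$ as $\delta_\ell(q)\delta_\ell(r)(1+\eta_\ell(z))$. Then $\eta_\ell$ is a function on $\Lambda/\ell\Lambda$ with mean $0$, and $-1\le\eta_\ell\le C/\ell$ by Lemma~\ref{lem:phi}. Since $[U:\cO][\Lambda:\cO]=N(q)^\nu N(r)^\nu$, the Chinese remainder theorem gives
\begin{equation}\label{eq:Sigma}
\frac{\Sigma(q,r)}{m_qm_r}=\sum_{z\in\Lambda\setminus\{0\}}\varpi(z)\prod_\ell(1+\eta_\ell(z)).
\end{equation}
Here $\varpi$ is $\det\Lambda$ times the convolution of the uniform probability densities on $B(0,\Psi(q))$ and $B(0,\Psi(r))$.

We first show that
\begin{equation}\label{eq:eta}
\eta_\ell(z)\le C/\ell^2\qquad\text{if }\ell\nmid D\text{ and }z\notin\ell\Lambda .
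\end{equation}
As $\ell\nmid D$, the norms of $q$ and $r$ have the same order at $\ell$, and so do their contents. If $\ell=2$ or $\ell\nmid q$, then \eqref{eq:eta} is immediate from Lemma~\ref{lem:phi}. Otherwise localise at $\ell$. Both $L$ and $L'$ are self-dual for $Q=N(q)N$, with bilinear form $(\cdot,\cdot)$ say, and $\Lambda$ is the dual of $U$. For random $u\in U$, let $g_1=Q(x+u)$ and $g_2=Q(y+u)$ modulo $\ell$. We need
\[
\Prob(g_1g_2\ne0)\le1-2/\ell+O(\ell^{-2}).
\]

Suppose that $x\notin\ell L+U$. Then $x\notin\ell L+L'$, so by duality there is a $u_1\in L\cap\ell L'$ for which $(x,u_1)$ is a unit. Translation by $u_1$ fixes $g_2$ and adds this unit to $g_1$. Hence $g_1$ is uniformly distributed and independent of $g_2$.

Suppose instead that $x\in\ell L+U$. Let $P$ be the image of $U$ in $L/\ell L$. Its orthogonal complement is the image of $L\cap\ell L'$, which lies in $P$. So $P/P^\perp$, the non-degenerate quotient of $U/\ell U$, is a split space, of dimension $2j$ say. On it $g_1$ is a translate of the quadratic form, and in particular $\Prob(g_1=0)\ge1/\ell$.

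The same alternatives hold for $y$. If either $x$ or $y$ falls under the first, then $\Prob(g_1g_2\ne0)\le(1-1/\ell)^2$. Let both fall under the second. If $j\le1$, then already $\Prob(g_1\ne0)\le(1-1/\ell)^2$. If $j\ge2$, observe that $g_1-g_2=(z,u)+\text{const}$ is not constant, since $z\notin\ell\Lambda$. On the hyperplane of $P/P^\perp$ where it vanishes, $g_1$ is a non-zero quadratic polynomial. Thus $\Prob(g_1=g_2=0)\le2/\ell^2$, and \eqref{eq:eta} follows by inclusion and exclusion.

The dual of $\Lambda$ for $\ip\cdot\cdot$ is $\cO^*\bar q\cap\cO^*\bar r$, whose minimum is at least $|k|/2$. So $\lambda_d(\Lambda)\ll\Delta/T$. If $B(0,2\Delta)$ contains a non-zero point of $\Lambda$, then $\lambda_1\le2\Delta$, and the number of such points is $O((1+T^{1-d})\Delta^d/\det\Lambda)$. Counting along rays shows that a proportion at most $1/m$ of them lie in $m\Lambda$. Since $\varpi\ll\Delta^{-d}\det\Lambda$,
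\begin{equation}\label{eq:rays}
\sum_{z\in m\Lambda\setminus\{0\}}\varpi(z)\ll(1+T^{1-d})/m .
\end{equation}
By \eqref{eq:eta}, for any $t\ge1$,
\begin{equation}\label{eq:large}
\prod_{\ell>t}(1+\eta_\ell(z))\le\bigl(1+O(A(D)^Ct^{-1/2})\bigr)\prod_{\ell>t,\ z\in\ell\Lambda}(1+C/\ell).
\end{equation}
If $T\le2$, take $t=1$, expand the last product and use \eqref{eq:rays}. This proves the lemma in that case.

If $T>2$, take $t=T^{1/2}$. Any product of factors $1+\eta_\ell$ with $\ell\le t$ is $O((\log T)^C)$. So by \eqref{eq:rays}, the last product in \eqref{eq:large} can be omitted from \eqref{eq:Sigma} with an error $O(A(D)^Ct^{-1/2})$. For squarefree $m$ write $\eta_m=\prod_{\ell\mid m}\eta_\ell$. Expand the product over $\ell\le t$, and group each $m>t$ according to the shortest initial product of its prime factors, in increasing order, that exceeds $t$. This gives
\[
\prod_{\ell\le t}(1+\eta_\ell)=\sum_{m\le t}\eta_m+O\Bigl((\log T)^C\sum_{t<m\le t^2}|\eta_m|\Bigr).
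\]
The mean of $|\eta_\ell|$ is twice that of its positive part. So it is $O(1/\ell)$, and $O(1/\ell^2)$ if $\ell\nmid D$. Hence $\sum_mm^{1/2}\operatorname{mean}|\eta_m|\ll A(D)^C$. Finally, $\varpi$ is an average of normalised indicator functions of balls of radius $\Delta$. Its sum over any coset of $m\Lambda$ is therefore $m^{-d}(1+O(m/T))$ when $m\le T$. Since $\eta_m$ has mean $0$ for $m>1$,
\[
\sum_{z\in\Lambda}\varpi(z)\prod_{\ell\le t}(1+\eta_\ell(z))=1+O\bigl(A(D)^C(\log T)^Ct^{-1/2}\bigr),
\]
and the lemma follows.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:DS} and~\ref{thm:count}}
Let $M=M(H)\ge1$, and let all sums be over $N(q),N(r)\le H$. We claim that for all $T,C',\eps>0$, with $\eps$ small,
\begin{equation}\label{eq:pairs}
\sum_{T(q,r)\le T}m_qm_rA(D)^{C'}\ll_{C',\eps}MT^d(2+MT^{-d})^\eps .
\end{equation}
For $i\in\Z$ let $V_i=\{q\colon2^{-i-1}<\Psi(q)\le2^{-i}\}$ and $M_i=\sum_{V_i}m_q$. For $i\le j$, apply Proposition~\ref{prop:main} to the conjugates of $V_i$ and $V_j$, with $X=(2^{i+1}T)^2$. By Lemma~\ref{lem:phi}, $\mu(\bar q)\asymp T^{-d}m_q$ on $V_i$ and $\mu(\bar r)\asymp2^{d(j-i)}T^{-d}m_r$ on $V_j$. So $V_i\times V_j$ contributes
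\[
\ll T^d\,2^{-d(j-i)/2}(M_iM_j)^{1/2}\bigl(2+2^{d(j-i)}MT^{-d}\bigr)^\eps .
\]
Summing over $i$ by Cauchy's inequality, and then over $j-i$, gives \eqref{eq:pairs}.

We can now bound the variance of $S(\xi,H)=\sum\chi_q(\xi)$. By Lemma~\ref{lem:phi}, coinciding fractions contribute at most $240M$ to $\int S^2$. To the rest we apply Lemma~\ref{lem:overlap}, dividing the pairs into dyadic ranges $T(q,r)\asymp T$. By \eqref{eq:pairs}, the error terms with $T\le1$ add up to $O(M^{1+\eps})$, and those with $1<T\le M^{1/d}$ add up to $O(M^{2-1/(5d)+\eps})$. If $T>M^{1/d}$, then $\sum m_qm_rA(D)^C\ll M^2T^\eps$ over the range. This is trivial for the pairs with $A(D)^C\le T^\eps$, and for the others it follows from \eqref{eq:pairs} with $C'=C(1+d/\eps)$. Altogether,
\[
\int_{\A/\cO}\bigl(S(\xi,H)-M\bigr)^2\,d\xi\ll M^{2-1/(5d)+\eps}.
\]

For each $n$, take the least and the greatest integer $H$, if there are any, with $n^{16d}\le M(H)<(n+1)^{16d}$. For these $H$, Chebyshev's inequality shows that $|S-M|>M^{1-1/(16d)}$ on a set of measure $O(n^{-11/10})$. By the Borel--Cantelli lemma, the formula of Theorem~\ref{thm:count} holds almost everywhere along this sequence. It extends to all $H$, since $S$ and $M$ are increasing and $(n+1)^{16d}-n^{16d}\ll n^{16d-1}$. In particular $S(\xi,H)\to\infty$ for almost all $\xi$, which is the divergence part of Theorem~\ref{thm:DS}. \qed

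\subsection{Proofs of the Hausdorff measure and Catlin theorems}
Suppose that $\sum\Phi(q)\,\df(\Psi(q))$ diverges. If $\Psi(q)$ does not tend to $0$, then $\cW'(\Psi)$ is full by Theorem~\ref{thm:DS}. This is enough, because $\sH^\df$ is either a multiple of Lebesgue measure or infinite on all sets of positive Lebesgue measure. If $\Psi(q)\to0$, arrange in a sequence the balls \eqref{eq:main} with $(p,q)$ reduced and $|pq^{-1}|\le|q|$. Their radii tend to $0$ and their $\limsup$ is $\cW'(\Psi)$. Theorem~\ref{thm:DS}, applied to $\df(\Psi)^{1/d}$, verifies the hypothesis of Theorem~\ref{thm:MTP}. This proves Theorem~\ref{thm:H}.

Every pair of Hurwitz integers with non-zero denominator has the form $(py,qy)$ with $(p,q)$ reduced, and $(py)(qy)^{-1}=pq^{-1}$. Let $\Psi(q)\to0$ and $\xi\notin\cO\otimes\Q$. Then any one fraction gives only finitely many solutions of \eqref{eq:main}, so $\xi\in\cW(\Psi)$ if and only if $\xi\in\cW'(\Psi^*)$. Thus Theorem~\ref{thm:Catlin} follows from Theorem~\ref{thm:H}.

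Finally, there are exactly $240\sigma(n)$ integral octonions of norm $n$, and a proportion at most $\sum_{j\ge2}j^{-6}$ of them are imprimitive. Hence $\sum_{N(q)=n}\Phi(q)\gg n^7$ by Lemma~\ref{lem:phi}. Since $\cW'(\Psi)\subset\cW(\Psi)$, Theorem~\ref{thm:H} gives the divergence part of Theorem~\ref{thm:KJ}. The dimension is found by taking $\df(x)=x^t$ and $\psi(n)=n^{-v/2}$. \qed

\end{document}
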